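\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Identifying Mott, density wave and Haldane insulators
with a single run of cavity transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the light transmitted by a cavity coupled to $K$ sites of a one
dimensional optical lattice, for gapped ground states with nonzero tunneling.
When a quarter of a standing wave covers these sites, the spectrum is a comb.
Its teeth lie at integer multiples of the single atom shift $\delta$ for a Mott
insulator, and at half integer multiples for a Haldane insulator of the same
density. Density waves at fractional filling give fractional combs. We bound the
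effect of tunneling and back action for any pump strength, and show that one
homodyne record identifies the comb even if the linewidth $\kappa$ far exceeds
$\delta$. For bounded site occupations, the error due to the finite number of
illuminated sites is exponentially small in $\sqrt K$. In a fast cavity, of order
$(\kappa/\delta)^2\ln(1/P)$ photons separate the Mott and Haldane insulators with
error probability $P$, whatever the size of the lattice. This order is optimal
for coherent light in the given geometry.
\end{abstract}
\maketitle

\section{Basic introduction}

Ultracold atoms in optical lattices realize strongly correlated phases under
well controlled conditions \cite{bloch}. These phases are usually detected by
time of flight or site resolved imaging, both of which destroy the many body
state. A cavity offers another route. The atoms shift its resonance, so the
transmission spectrum records the statistics of a weighted atom number. Mekhov,
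Maschler and Ritsch used this to separate the Mott insulator (MI) from the
superfluid (SF) \cite{mekhov}, and the measurement in a single run was analyzed
in Ref.~\cite{mekhovqnd}.

Interactions beyond one site produce further insulators. Lugani, Thyagarajan and
Ghosh showed that translating and rotating the cavity distinguishes density waves
(DW) from the MI \cite{lugani}. They represent each insulator by one Fock state,
hold the atoms fixed during the measurement, and read off the density pattern.
The extended Bose Hubbard chain, however, also has a Haldane insulator (HI),
whose density is as uniform as that of the MI \cite{dallatorre,berg}. It has
recently been observed by averaging string correlations over microscope images
\cite{su}. Rogers \emph{et al.} located the HI to DW transition with a
nondemolition optical probe, and left direct discrimination of the HI as an open
question \cite{rogers}. The number statistics of a block show differences between
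these phases \cite{berg,contessi}, but these have to be extracted from many runs.

A quantized label of the HI is provided by the twist operator
\cite{lsm,resta,nakamura,tasaki18}. Bardyn \emph{et al.} proposed an
interferometer with a mode of graded intensity to measure its average phase for
noninteracting fermions \cite{bardyn}. The twist is tied to the charge on one
side of a cut \cite{agl,bachmann}. For gapped spin chains, Tasaki recently
constructed the rotations generated by this charge and proved that a twist over
$K$ sites approaches its quantized value with error $O(1/K)$ \cite{tasaki26}.

In this work we show that cavity transmission reads this label in the bulk of the
lattice, at one fixed setting and in one run. Adapting Tasaki's construction to
bosons at any rational filling, we obtain the spectrum of every periodic gapped
ground state. We then go beyond the above works in three ways. For bounded
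occupations, we reduce the probability of a wrong label from $O(1/K)$ to
$\exp(-\mathrm{const}\sqrt K)$. We control the driven, lossy dynamics with
tunneling, uniformly in the pump strength and the lattice size. We also obtain
matching upper and lower bounds on the order of the photon number.

Section~\ref{theory} sets up the model. Section~\ref{single} derives the single
mode spectrum, compares the phases, and treats tunneling and the single run
measurement. Section~\ref{two} discusses the normal mode splitting, and
Sec.~\ref{concl} concludes.

\section{Theoretical framework}
\label{theory}

We set $\hbar=1$. The atoms are described by
\begin{equation}
H=-J\sum_j(T_j+T_j^\dagger)+H_{\rm int},\qquad T_j=b_{j+1}^\dagger b_j,\quad J\ge0 .
\label{H}
\end{equation}
Here $H_{\rm int}$ is any function of the occupations $n_j$, and so includes
onsite, nearest neighbor and dipolar interactions. As in
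Refs.~\cite{mekhov,lugani}, a far detuned mode $a$ couples to
$D=\sum_jf_jn_j$, where $f_j$ is the mode intensity at site $j$. In the frame of
a pump of amplitude $\eta>0$ and detuning $\Delta_p$,
\begin{equation}
H_{\rm tot}=H+(\delta D-\Delta_p)a^\dagger a+i\eta(a^\dagger-a),
\end{equation}
where $\delta>0$ is the shift per atom. The field decays at rate $\kappa$ through
two equal mirrors, so that \cite{gardiner}
\begin{equation}
\dot a=-[\kappa+i(\delta D-\Delta_p)]a+\eta-\sqrt\kappa\,(a_{\rm in,1}+a_{\rm in,2}),
\qquad a_{\rm out}=\sqrt\kappa\,a+a_{\rm in,2}.
\label{langevin}
\end{equation}
The inputs are in the vacuum. For immobile atoms the steady photon number, in
units of $\eta^2/\kappa^2$, is \cite{mekhov}
\begin{equation}
\mathcal T=\Big\langle\frac{\kappa^2}{(\Delta_p-\delta D)^2+\kappa^2}\Big\rangle .
\label{spectrum}
\end{equation}
The error of this formula for mobile atoms is bounded in Sec.~\ref{tunnel}.

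\subsection{Extension to insulators with tunneling}

By an insulator we mean a ground state with a gap $E_g>0$, in the sense that
\begin{equation}
E_g\Var F\le\tfrac12\av{[F^\dagger,[H,F]]},\qquad
\Var F=\av{F^\dagger F}-|\av F|^2,
\label{gap}
\end{equation}
for every bounded function $F$ of finitely many $n_j$. For a unique ground state
at fixed atom number, this is the variational principle applied to $F$ and
$F^\dagger$. On the infinite chain it follows from the usual definition of a
locally unique gapped ground state \cite{tasaki26}, which applies to each
symmetry broken DW separately.

Put $\gamma_j=f_{j+1}-f_j$. A hop changes $D$ by $\gamma_j$, that is,
$F(D)T_j=T_jF(D+\gamma_j)$. The right side of Eq.~(\ref{gap}) for $F(D)$ is
therefore $J\sum_j\operatorname{Re}\av{T_j|F(D+\gamma_j)-F(D)|^2}$. We move one
factor of the modulus to the left of $T_j$ and use the Schwarz inequality:
\begin{equation}
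\Var F(D)\le\frac J{E_g}\sum_j
\av{n_j|F(D+\gamma_j)-F(D)|^2}^{1/2}
\av{n_{j+1}|F(D-\gamma_j)-F(D)|^2}^{1/2}.
\label{master}
\end{equation}
Taking $F=e^{isD}$ gives the Lieb--Schultz--Mattis estimates
\begin{equation}
1-|\av{e^{isD}}|^2\le\Lambda\sum_j|e^{is\gamma_j}-1|^2,\qquad
\Var D\le\Lambda\sum_j\gamma_j^2,
\label{lsm}
\end{equation}
with $\Lambda=J\max_j\av{n_j}/E_g$. The second follows from the first on dividing
by $s^2$ and letting $s\to0$. They hold for any real, finitely supported $f_j$.

Equation~(\ref{lsm}) remains true, with a larger $\Lambda$, if bounded number
conserving terms of finite range are added to $H$. The contribution of such a
term to Eq.~(\ref{gap}) depends only on the phases $s\gamma_j$ inside its support.
It is smooth, even and $2\pi$ periodic in them, and vanishes when they do.

\subsection{The quarter wave setting}

We use the standing wave with rectangular cross section of Ref.~\cite{lugani}.
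At an angle $\theta_0$ to the lattice it has
$f_j=\cos^2(j\pi\cos\theta_0+\phi)$ on $K\ge2$ sites, and $f_j=0$ elsewhere. The
choice $\cos\theta_0=1/2K$, $\phi=\pi/2$ gives
\begin{equation}
f_j=\sin^2\frac{\pi j}{2K},\qquad j=1,\dots,K .
\label{ramp}
\end{equation}
The intensity rises slowly from zero to one, and then drops back across a single
bond, which we call the edge. On the ramp $0\le j<K$ we have
$\gamma_j=\sin\frac{\pi}{2K}\sin\frac{\pi(2j+1)}{2K}$. Hence
\begin{equation}
\sum_{\rm ramp}\gamma_j=1,\qquad
\sum_{\rm ramp}\gamma_j^2\le\frac{\pi^2}{8K},\qquad
\Big|\sum_{\rm ramp}\gamma_jy_j\Big|\le\frac{\pi}{2K}\sup_I\Big|\sum_{j\in I}y_j\Big| ,
\label{sums}
\end{equation}
where $y_j$ is any sequence and $I$ runs over intervals. The last bound holds
because $0\le\gamma_j\le\pi/2K$ and each level set $\{j:\gamma_j>u\}$ is an
interval.

Let $\nu$ be the mean filling. When the edge follows site $\ell$, we write
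\begin{equation}
X_\ell=\sum_{j=1}^Kf_j(n_{\ell-K+j}-\nu)=D-\frac{\nu(K+1)}2,\qquad
\omega=\Delta_p-\frac{\delta\nu(K+1)}2 .
\end{equation}
The spectrum is the distribution of $\delta X_\ell$, broadened by a Lorentzian.
We drop the index $\ell$ when it is not needed. Functions of the commuting $n_j$
are treated as random variables, with $\|Y\|=\av{|Y|^2}^{1/2}$.

\section{Results for a single cavity mode}
\label{single}

\subsection{The transmission comb}
\label{comb}

Consider an insulator on the infinite chain which is invariant under translation
by $q$ sites. Let $h_j$ be the periodic sequence of zero average with
$h_j-h_{j-1}=\av{n_j}-\nu$, and put $c=\sup_I|\sum_{j\in I}h_j|$. A uniform
density has $c=0$. We show that there are variables $Q_\ell$ and numbers
$p_\ell$, independent of $K$, such that
\begin{gather}
\|X_\ell-Q_\ell\|\le\varepsilon,\qquad
\varepsilon^2=\frac{\pi^2\Lambda}{8K}+\frac{\pi^2c^2}{4K^2},\label{close}\\
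Q_\ell\in\Z+p_\ell,\qquad \av{Q_\ell}=h_\ell,\qquad
Q_\ell-Q_{\ell-1}=n_\ell-\nu .\label{Q}
\end{gather}
The argument is that of Ref.~\cite{tasaki26}, with the spin flip symmetry assumed
there replaced by periodicity.

Summation by parts and Eq.~(\ref{sums}) give
$|\av{X_\ell}-h_\ell|\le\pi c/2K$. Now compare two lengths $K$ and $K'$ with the
same edge. The jump cancels in the difference of the two profiles. By
Eq.~(\ref{lsm}), the difference of the two variables then has standard deviation
at most $\pi\sqrt{\Lambda/8K}+\pi\sqrt{\Lambda/8K'}$. Thus $X_\ell$ converges in
mean square to a limit $Q_\ell$ of mean $h_\ell$. Letting $K'\to\infty$ and adding
the squared error of the mean gives Eq.~(\ref{close}).

Next use Eq.~(\ref{lsm}) with $s=2\pi$. The edge has $\gamma=-1$ and contributes
nothing, so $|\av{e^{2\pi iX_\ell}}|\to1$. Therefore $e^{2\pi iQ_\ell}$ is a
constant, which defines $p_\ell$ modulo one. Finally,
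\begin{equation}
X_\ell-X_{\ell-1}-(n_\ell-\nu)=-\sum_{\rm ramp}\gamma_j(n_{\ell-K+j}-\nu).
\label{shift}
\end{equation}
The mean of this variable tends to zero, and its variance is at most
$4\Lambda\sum_{\rm ramp}\gamma_j^2$. This completes Eq.~(\ref{Q}).

The slope of $1/(1+y^2)$ is less than $0.65$ in modulus. With
$w_m=\Prob(Q=m+p)$, we obtain for all $\omega$
\begin{equation}
\Big|\mathcal T(\omega)-\sum_{m\in\Z}
\frac{w_m\kappa^2}{[\omega-\delta(m+p)]^2+\kappa^2}\Big|
\le0.65\,\frac{\delta\varepsilon}{\kappa}.
\label{combeq}
\end{equation}
So the spectrum is a comb of spacing $\delta$ and offset $p\delta$. The variable
$Q$ is the excess charge to the left of the edge. Equation~(\ref{lsm}) also bounds
the extent of the comb:
\begin{equation}
\av{X^2}\le\sigma^2\equiv\Lambda\Big(1+\frac{\pi^2}{8K}\Big)
+c^2\Big(1+\frac{\pi}{2K}\Big)^2 .
\label{sigma}
\end{equation}

For a single run, what matters is the probability that $X$ falls between the
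teeth. Equation~(\ref{close}) makes it $O(1/K)$, but it is in fact much smaller.
Take the model (\ref{H}) with occupations restricted to $n_j\le n_{\max}$, and use
$\Lambda=Jn_{\max}/E_g$ in $\varepsilon$ and $\sigma$. Then for $k=1,2,\dots$
\begin{equation}
\Prob\Big[\dist(X,\Z+p)\ge k\Big(\frac{5\varepsilon}2+\frac\pi{2K}\Big)\Big]\le e^{-k},
\qquad
\Prob\Big[|X|\ge k\Big(\frac{5\sigma}2+1\Big)\Big]\le e^{-k}.
\label{tails}
\end{equation}
In particular, $X$ misses the comb by a fixed amount only with probability
$\exp(-\mathrm{const}\sqrt K)$.

We prove this with the iteration of Gromov and Milman \cite{gromov}; related
bounds for additive observables appear in Ref.~\cite{kuwahara}. Let $u(x)\ge0$
have Lipschitz constant one. Suppose that $\av{u(X)^2}\le\zeta^2$, and that the
hops which can change $u$ satisfy $|\gamma_j|\le\gamma_*$ and
$\Lambda\sum\gamma_j^2\le\zeta^2$. Put $w=5\zeta/2+\gamma_*$ and
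$P_k=\Prob(u\ge kw)$. Chebyshev's inequality gives $P_1\le4/25$.

Let $F$ vanish for $u\le kw+\gamma_*$, equal one for $u\ge(k+1)w$, and be linear
in $u$ in between. The difference $F(X\pm\gamma_j)-F(X)$ is at most
$2|\gamma_j|/5\zeta$ in modulus, and it vanishes unless $u(X)>kw$.
Equation~(\ref{master}) therefore gives $\Var F\le4P_k/25$. Since
$\av F^2\le P_k\av{F^2}\le\av{F^2}/2$, we find
\begin{equation}
P_{k+1}\le\av{F^2}\le2\Var F\le\tfrac8{25}P_k\le P_k/e .
\end{equation}
The choice $u=|x|$, $\zeta=\sigma$, $\gamma_*=1$ gives the second bound in
Eq.~(\ref{tails}). For the first we take $u=\dist(x,\Z+p)$. A hop across the edge
does not change this function, so $\zeta=\varepsilon$ and $\gamma_*=\pi/2K$ are
admissible.

\subsection{Comparison of the insulating phases}
\label{compare}

By Eq.~(\ref{Q}), $p_\ell=p_{\ell-1}-\nu$ modulo one. At integer filling there is
thus a single offset $p$, which reflection symmetry quantizes. To see this, let
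$X'_\ell$ be defined with the mirror image of the profile about the edge, so that
it samples the sites to the right of $\ell$. The profile of $X_\ell+X'_\ell$ has
no jump, and the estimates leading to Eq.~(\ref{close}) give
\begin{equation}
\|X'_\ell+Q_\ell\|\le\varepsilon .
\label{mirror}
\end{equation}
If the state is invariant under $j\to j_0-j$, then $X_\ell$ and
$X'_{j_0-\ell-1}$ have the same distribution. Hence $p=-p$ modulo one, and $p$ is
$0$ or $1/2$.

Moreover, $|\av{e^{2\pi iX}}-e^{2\pi ip}|\le2\pi\varepsilon$. Along a continuous
family of symmetric insulators with fixed $q$ and $\nu$ and bounded $\Lambda$,
the sign $e^{2\pi ip}$ is a uniform limit of continuous functions. It is therefore
constant; it is the twist index of Ref.~\cite{tasaki18}. Only Eq.~(\ref{lsm}) has
been used here, so the family may include the more general Hamiltonians mentioned
after that equation. It suffices to evaluate $p$ in one state of each phase.

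The MI contains the state $|1,1,1,\dots\rangle$, which has $X=0$ and $p=0$. The HI
is the phase of the Affleck--Kennedy--Lieb--Tasaki (AKLT) state, with
$n_j=1+S_j^z$ \cite{aklt,berg}. In that state $n_j-1=s_j-s_{j-1}$, where
$s_j=\pm1/2$ is a Markov chain that changes sign with probability $2/3$. Then
$X_K=s_K-\sum_{\rm ramp}\gamma_js_j$, so $Q_\ell=s_\ell$ and $p=1/2$. Thus
\begin{equation}
\text{MI: teeth at }\omega\in\delta\Z,\qquad
\text{HI: teeth at }\omega\in\delta(\Z+\tfrac12),
\end{equation}
throughout the two phases. The center of the HI spectrum is dark:
$|Q|\ge1/2$ implies $\Prob(|X|<1/4)\le16\varepsilon^2$, and so
$\mathcal T(0)\le16(\varepsilon^2+\kappa^2/\delta^2)$. In the AKLT state,
$\av{s_js_k}=\frac14(-\frac13)^{|j-k|}$ gives $\|X-Q\|^2\simeq\pi^2/64K$. The power
of $K$ in Eq.~(\ref{close}) is therefore exact.

For a DW, the line centers $\av{Q_\ell}=h_\ell$ at successive edge positions give
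the density pattern. This extends the translation method of Ref.~\cite{lugani} to
nonzero tunneling. If each preparation selects a random translate of the crystal,
however, the averaged spectrum does not change when the cavity is moved.

The comb survives this averaging. Periodicity of $p_\ell$ requires $q\nu$ to be
an integer, as in Ref.~\cite{oya}. Let $d$ be the denominator of $\nu$ in lowest
terms. Over one period, $p_\ell$ takes each of the $d$ values in $p_0+\Z/d$ modulo
one equally often. The averaged spectrum thus consists of $d$ interleaved combs,
each of weight exactly $1/d$, at any tunneling for which the gap stays open.
Table~\ref{tab} gives examples.

\begin{table}[h]
\caption{Lines of the translation averaged spectrum for large $K$. In each row
the lines have equal weights. For a Fock state, $Q_\ell=h_\ell$.}
\label{tab}
\begin{tabular}{lcc}
\hline
State & $\nu$ & $\omega/\delta$\\
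\hline
MI $|1,1,1,1,\dots\rangle$ & $1$ & $0$\\
HI (AKLT) & $1$ & $\pm1/2$\\
DW $|2,0,2,0,\dots\rangle$ & $1$ & $\pm1/2$\\
DW $|2,1,2,1,\dots\rangle$ & $3/2$ & $\pm1/4$\\
DW $|1,1,0,1,1,0,\dots\rangle$ & $2/3$ & $0,\ \pm1/3$\\
\hline
\end{tabular}
\end{table}

A crystal whose period exceeds $d$ may need a second setting. For example,
$|2,0,2,0,\dots\rangle$ shares its comb with the HI. At the angle
$\theta_0=60^\circ$ used in Ref.~\cite{lugani}, with $K$ even, $D$ counts the
atoms on one sublattice. A DW of period two then gives two peaks a distance
$\delta K|\av{n_1}-\av{n_2}|/2$ apart, and the HI gives one. By Eq.~(\ref{lsm}),
the lines in each peak have a spread of at most $\delta\sqrt{\Lambda K}$.

Both features of the profile (\ref{ramp}) play a role. A mode without an edge,
having small $\sum_j\gamma_j^2$, gives one narrow line in every insulator. A flat
window has two edges and measures the integer $Q_K-Q_0$, in which $p$ cancels.
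This integer is zero in $|1,1,1,\dots\rangle$, and it is zero with probability
$[1+(-1/3)^K]/2$ in the AKLT state. For equal priors and large $K$, the best
single run test with a flat window therefore fails with probability $1/4$.

The edge need not be perfect. A profile error with increments $\gamma_j'$ adds to
$X$ a constant and a fluctuation of variance at most $\Lambda\sum_j\gamma_j'^2$.
If the profile is averaged over $W$ successive positions, $X$ lies within
$\varepsilon$ of $W^{-1}\sum_{\ell=1}^WQ_\ell$ in mean square. At integer filling
this variable lies in $p+\Z/W$. For odd $W$, the MI and HI combs remain a distance
$\delta/2W$ apart.

\subsection{Distinguishing the insulators from the superfluid}

The contrast of the comb is measured by the harmonic
\begin{equation}
\int\mathcal T(\omega)e^{2\pi i\omega/\delta}d\omega
=\pi\kappa\,e^{-2\pi\kappa/\delta}\av{e^{2\pi iX}} .
\label{harmonic}
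\end{equation}
For an insulator, $|\av{e^{2\pi iX}}|\to1$. For the condensate state of
Refs.~\cite{mekhov,lugani} on an infinite lattice, the $n_j$ are independent
Poisson variables. The modulus is then $\exp[-\nu\sum_j(1-\cos2\pi f_j)]$, which
decays roughly as $e^{-0.70\nu K}$.

A more general statement follows the argument of Ref.~\cite{agl} and needs no
gap. Let the occupations be translation invariant and ergodic, with finite
variance and $\av{n_jn_0}-\nu^2=\int e^{ikj}S(dk)$. Ergodicity means in particular
that $S$ has no weight at $k=0$. With
$\tilde\gamma(k)=\sum_{\rm ramp}\gamma_je^{ik(j-K)}$,
\begin{equation}
\Var X=\int\frac{|1-\tilde\gamma(k)|^2}{4\sin^2(k/2)}\,S(dk)
\ \longrightarrow\ \int\frac{S(dk)}{4\sin^2(k/2)}\qquad(K\to\infty).
\label{dich}
\end{equation}
Indeed, Eq.~(\ref{sums}) gives $|\tilde\gamma|\le1$, and $\tilde\gamma\to0$ for
$k\ne0$. Fatou's lemma applies if the limit is infinite, and dominated convergence
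if it is finite.

In the finite case the same bounds show that $X_\ell$ converges and that
Eq.~(\ref{shift}) tends to zero. At rational filling, $e^{2\pi idQ_\ell}$ is then
translation invariant and hence constant. So either the spectrum tends to a comb,
or the spread of its lines diverges. Every superfluid with a phonon structure
factor, $S(dk)\ge\mathrm{const}\,|k|\,dk$ near $k=0$, belongs to the second case.

\subsection{Tunneling and back action during the measurement}
\label{tunnel}

We now let the atoms move while they are probed. The lattice is finite but of any
size, and its initial state is arbitrary. The cavity is empty when the pump starts
at $t=0$. We work in the Heisenberg picture with initial vector $\Psi$, purified
if necessary. Of the profile we use only $\sum_j|\gamma_j|\le2$. Define
\begin{equation}
x=D-\Delta_p/\delta,\qquad m_t^2=\max_j\av{(n_j(t)+1)^2},\qquad
v=4Jm_0e^{4J\tau},
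\end{equation}
where $\tau$ is the duration of the measurement.

Functions of the occupations commute with the cavity coupling, so they change only
through the hopping. For a neighbor $k$ of $j$ we have
$[(n_j+1)^2,b_j^\dagger b_k]=(2n_j+1)b_j^\dagger b_k$, and
$\|b_j^\dagger b_k\Psi\|\le m_t$. Counting two neighbors and two directions gives
$\frac d{dt}\av{(n_j+1)^2}\le8Jm_t^2$. Hence $m_t\le m_0e^{4Jt}$.

Let $F$ have Lipschitz constant $\Lip F$. From
$[T_j,F(x)]=[F(x-\gamma_j)-F(x)]T_j$ and the analogous identity for $T_j^\dagger$,
we obtain for $0\le s\le t\le\tau$
\begin{equation}
\|[H,F(x)](t)\Psi\|\le v\Lip F,\qquad
\|[F(x(t))-F(x(s))]\Psi\|\le v(t-s)\Lip F .
\label{drift}
\end{equation}
Neither the pump strength nor the number of sites enters these bounds.

For immobile atoms, the field amplitude and a bound on its Lipschitz constant are
\begin{equation}
\alpha_t(x)=\eta\int_0^te^{-(\kappa+i\delta x)u}du,\qquad
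L_t=\eta\delta\int_0^tu\,e^{-\kappa u}du\le\frac{\eta\delta}{\kappa^2}.
\end{equation}
Consider the vector $\chi(t)=[a(t)-\alpha_t(x(t))]\Psi$, which vanishes at $t=0$.
The input fields annihilate $\Psi$, so Eq.~(\ref{langevin}) gives the exact
equation
\begin{equation}
\dot\chi=-[\kappa+i\delta x(t)]\chi-i[H,\alpha_t(x)](t)\Psi .
\end{equation}
Since $x(t)$ is self adjoint, $\frac d{dt}\|\chi\|\le-\kappa\|\chi\|+vL_t$. As
$L_t$ is increasing, it follows that
\begin{equation}
\|\chi(t)\|\le vL_t\min(t,1/\kappa).
\label{chi}
\end{equation}
We now replace $x(t)$ by $x(0)$ using Eq.~(\ref{drift}), and use
$|\alpha_t-\alpha_\infty|\le\eta e^{-\kappa t}/\kappa$. This gives
\begin{equation}
\Big|\frac\kappa\eta\av{a^\dagger a}_\tau^{1/2}-\mathcal T^{1/2}\Big|
\le e^{-\kappa\tau}+\frac{\delta v}{\kappa^2}(1+\kappa\tau),
\label{frozen}
\end{equation}
with $\mathcal T$ evaluated in the initial state. Equation~(\ref{spectrum}) is
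thus accurate after a few cavity lifetimes when $Jm_0\ll\kappa$ and
$Jm_0\delta\ll\kappa^2$, however strong the pump.

\subsection{Identifying the phase in one run}
\label{onerun}

For $\kappa\gg\delta$, Eq.~(\ref{harmonic}) shows that the comb disappears from
the mean spectrum. It can still be found in a single record. We pump at
$\omega=0$, so that $x=X$, for a time $\tau$. The number of incident photons is
$N_{\rm ph}=\eta^2\tau/\kappa$. A homodyne detector measures the quadrature
$\operatorname{Im}A=(A-A^\dagger)/2i$ of the transmitted pulse, and we form the
estimate
\begin{equation}
\hat x=-\frac{\operatorname{Im}A}{G},\qquad
A=\frac1{\sqrt\tau}\int_0^\tau a_{\rm out}\,dt,\qquad
G=\sqrt{\frac\kappa\tau}\int_0^\tau L_t\,dt .
\end{equation}
Let $\mathcal L$ be the set of teeth and $r>0$ a tolerance. Our main result is
that, for all $J$, $\delta$, $\kappa$, $\eta$ and $\tau$,
\begin{equation}
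\Prob[\dist(\hat x,\mathcal L)\ge r]^{1/2}
\le P_0^{1/2}+\frac{13v\tau}r+\exp\Big(\frac12-\frac{G^2r^2}{44}\Big).
\label{main}
\end{equation}
Here $P_0$ is the probability, in the initial state, that
\begin{equation}
\dist(X,\mathcal L)\ge\frac r8\quad\text{or}\quad|X|\ge R-\frac r8,
\qquad\text{where }R=\Big(\frac{3r}{2\delta^2\tau^2}\Big)^{1/3}.
\end{equation}
The three terms describe the initial state, the tunneling and the shot noise.

To derive Eq.~(\ref{main}), put
$\mathcal A(x)=\sqrt{\kappa/\tau}\int_0^\tau\alpha_t(x)\,dt$ and
$B=A-\mathcal A(x(\tau))$. Light that has left the cavity commutes with the atomic
operators at later times \cite{gardiner}. Thus $\operatorname{Im}A$ and $x(\tau)$
have a joint distribution, and $[B,B^\dagger]=1$. From
$a_{\rm out}\Psi=\sqrt\kappa\,a\Psi$ and Eqs.~(\ref{drift}) and (\ref{chi}),
\begin{equation}
\|B\Psi\|\le\sqrt{\frac\kappa\tau}\int_0^\tau[vL_tt+vL_t(\tau-t)]\,dt=Gv\tau .
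\label{B}
\end{equation}
The function $-\operatorname{Im}\mathcal A(x)/G$ is the average of
$\sin(\delta xu)/\delta u$ over $0<u<\tau$, with weight proportional to
$(\tau-u)ue^{-\kappa u}$. It differs from $x$ by at most $\delta^2\tau^2|x|^3/6$,
which is below $r/4$ for $|x|<R$. Consequently
$\dist(\hat x,\mathcal L)\ge r$ requires either $|\operatorname{Im}B|\ge Gr/2$, or
that $x(\tau)$ lies in the set
$\mathcal E=\{x:\dist(x,\mathcal L)\ge r/4\text{ or }|x|\ge R\}$.

For the latter event, apply Eq.~(\ref{drift}) to
$F(x)=\max[0,1-8\dist(x,\mathcal E)/r]$. This function equals one on $\mathcal E$
and satisfies $\|F(x(0))\Psi\|^2\le P_0$. Hence
\begin{equation}
\Prob[x(\tau)\in\mathcal E]^{1/2}\le P_0^{1/2}+8v\tau/r .
\label{first}
\end{equation}
For the former event, put $y=Gr/2$ and $k=\lfloor y^2/2e\rfloor$. Let $\Pi$
project onto $B^\dagger B\le k$. On states with at most $n$ quanta,
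$\operatorname{Im}B$ has norm at most $\sqrt{n+1}$ and adds at most one quantum.
So $\|(\operatorname{Im}B)^k\Pi\Psi\|^2\le(2k)^k$. The part of $\Pi\Psi$ with
$|\operatorname{Im}B|\ge y$ therefore has squared norm at most
$(2k/y^2)^k\le e^{-k}$. Also $\|(1-\Pi)\Psi\|^2\le\|B\Psi\|^2/(k+1)$. With
Eq.~(\ref{B}), these give
\begin{equation}
\Prob[|\operatorname{Im}B|\ge y]^{1/2}
\le\exp\Big(\frac12-\frac{G^2r^2}{16e}\Big)+\frac{2\sqrt{2e}\,v\tau}r .
\label{second}
\end{equation}
Adding Eqs.~(\ref{first}) and (\ref{second}) proves Eq.~(\ref{main}).

To separate the MI from the HI, we round $2\hat x$ to the nearest integer and take
its parity. The error probability is bounded by Eq.~(\ref{main}) with $r=1/4$ and
$\mathcal L=\Z+p$. The quantity $P_0$ depends only on the state of the illuminated
sites, which we take to be the bulk state of Sec.~\ref{comb}. Chebyshev's
inequality gives
\begin{equation}
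P_0\le(8\varepsilon/r)^2+\sigma^2/(R-r/8)^2\qquad(R>r/8).
\end{equation}
For bounded occupations, Eq.~(\ref{tails}) improves this to
$P_0\le e^{-\mathrm{const}\sqrt K}+e^{-\mathrm{const}\,R}$ at large $K$ and $R$.
Choosing $K$ large, then $\tau$ short, and then $N_{\rm ph}$ large makes the error
as small as desired. Within the model, no condition on $J/\kappa$ or
$\delta/\kappa$ is needed. The same procedure, with smaller $r$, reads the
fractional combs and the combs of a blurred edge.

For a fast cavity we may take $\tau=2/\kappa$. Then
$G=2e^{-2}\sqrt{N_{\rm ph}}\,\delta/\kappa$. For bounded occupations, an error
probability $P$ is therefore reached with
\begin{equation}
N_{\rm ph}=O\Big(\frac{\kappa^2}{\delta^2}\ln\frac1P\Big),
\label{upper}
\end{equation}
provided that $K\gtrsim\ln^2(1/P)$, $\kappa/\delta\gtrsim\ln^{3/2}(1/P)$ and
$J/\kappa\lesssim\sqrt P$. The constants in these conditions depend only on
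$\Lambda$ and $n_{\max}$.

This order cannot be improved with coherent light in the present geometry, even
if the atoms are held fixed. At given $X$, a frequency component $\omega$ has
transmission amplitude $t_X=\kappa/[\kappa+i(\delta X-\omega)]$ and reflection
amplitude $t_X-1$. Since $|t_X-t_0|\le\delta|X|/\kappa$, the coherent output
states for $X$ and for $0$ have squared overlap at least
$\exp(-2N_{\rm ph}\delta^2X^2/\kappa^2)$, for any pulse shape.

The state $|1,1,1,\dots\rangle$ has $X=0$. By Jensen's inequality, the fidelity
between its output and that of a HI is
$\mathcal F\ge\exp(-2N_{\rm ph}\delta^2\sigma^2/\kappa^2)$. For equal priors, any
measurement on the light errs with probability
$P\ge(1-\sqrt{1-\mathcal F})/2\ge\mathcal F/4$ \cite{fuchs}. Hence
\begin{equation}
N_{\rm ph}\ge\frac{\kappa^2}{2\delta^2\sigma^2}\ln\frac1{4P},
\end{equation}
which matches Eq.~(\ref{upper}) up to a constant.

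The heating is also bounded independently of the size of the system. We have
$|d\av H/dt|=\delta|\av{a^\dagger a[H,x]}|\le\delta v\|a^\dagger a\Psi\|$.
Equation~(\ref{langevin}) gives $\|a\Psi\|\le\eta/\kappa$ and
$\|a^2\Psi\|\le\eta^2/\kappa^2$. During the pulse, the atoms therefore absorb an
energy of at most $\delta v\tau(\eta^2/\kappa^2+1/2)$, for any $K$. By contrast,
measuring every $n_j$ removes the hopping energy of all the imaged bonds.

\section{Two mode analysis and normal mode splitting}
\label{two}

The offset $p$ is measured from the frequency $\delta\nu(K+1)/2$, which has to be
known. A second mode removes this need. Take two equal quarter wave modes $a_L$
and $a_R$ which are mirror images about a common edge, and let the atoms be
immobile during the probe. The modes are shifted by $\delta X$ and $\delta X'$,
with $X'$ as in Eq.~(\ref{mirror}). We pump $a_0=(a_L+a_R)/\sqrt2$ and detect
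$a_1=(a_L-a_R)/\sqrt2$. Subtracting the two steady amplitudes gives the two mode
formula of Refs.~\cite{mekhov,lugani},
\begin{equation}
\av{a_1^\dagger a_1}=\Big\langle
\frac{\eta^2\Omega^2}
{[(\omega-\bar\omega-\Omega)^2+\kappa^2][(\omega-\bar\omega+\Omega)^2+\kappa^2]}
\Big\rangle ,
\end{equation}
with $\bar\omega=\delta(X+X')/2$ and $\Omega=\delta|X-X'|/2$. By
Eqs.~(\ref{close}) and (\ref{mirror}),
\begin{equation}
\|\bar\omega\|\le\delta\varepsilon,\qquad
\big\|\,2\Omega-2\delta|Q|\,\big\|\le2\delta\varepsilon .
\end{equation}
The normal mode splitting $2\Omega$ is thus an even multiple of $\delta$ in the MI
and an odd multiple in the HI, up to an error of order $K^{-1/2}$. The second mode
is dark for $|1,1,1,\dots\rangle$, whereas in the HI the splitting stays open. A
common drift of the two cavity frequencies does not affect this signature.

\section{Conclusion}
\label{concl}

One quarter wave mode turns the spectrum of any periodic gapped insulator into a
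comb. Its offset separates the Mott and Haldane insulators, and its subdivision
reveals density waves at fractional filling. A single homodyne record reads the
comb with the error bound (\ref{main}), which includes tunneling, cavity loss and
back action, and the required photon number is optimal in order.

The gap is an assumption. That the extended Bose Hubbard chain has a Haldane phase
is known from numerical and experimental work \cite{dallatorre,berg,su} and is not
proved here. The results for the comb hold at zero temperature, and the
exponential bounds require bounded occupations. The dispersive model omits
spontaneous emission and saturation, and our constants are conservative. The main
experimental demand is a controlled edge on the scale of the lattice spacing. It
might be produced by transferring the atoms beyond a chosen site to an internal
state that does not couple to the cavity.

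\end{document}
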